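# Sharp integrability of quadratic harnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the moments of a quadratic harness with parameters $(\eta,\theta,\sigma,\tau,\gamma)$, where $r=\sqrt{\sigma\tau}<1$. On $(0,\infty)$ all moments of order $p<2+1/r$ are finite, which gives the optimal constant asked for by Bryc. If $-1\le\gamma\le1-2r$, all moments are finite, and the marginals are bounded when $\gamma<1-2r$. This proves conjectures of Bryc and Wesołowski without their smallness assumption. We also construct quadratic harnesses for every $\gamma$ in the window $|1-\gamma|<2r$. For $r\le1/2$ we find the exact critical moment of every unbounded quadratic harness in this window.

## 1. Introduction

Let $I\subset(0,\infty)$ be an open interval. Let $(X_t)_{t\in I}$ satisfy $EX_t=0$ and $EX_sX_t=\min(s,t)$. Write $\mathcal F_{\le s}$ and $\mathcal F_{\ge u}$ for its past and future, and $\mathcal F_{s,u}=\mathcal F_{\le s}\vee\mathcal F_{\ge u}$. Fix $\eta,\theta\in\mathbb R$, $\sigma,\tau\ge0$ and $\gamma\le1+2r$, where $r=\sqrt{\sigma\tau}$. Put
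$$\Delta_{s,u}=\frac{X_u-X_s}{u-s},\qquad \tilde\Delta_{s,u}=\frac{uX_s-sX_u}{u-s},\qquad D_{s,u}=u(1+\sigma s)+\tau-\gamma s,$$
$$K(x,y)=1+\eta x+\theta y+\sigma x^2+\tau y^2-(1-\gamma)xy .$$
Note that $D_{s,u}>0$ for $s<u$. The process is a *quadratic harness* [3] if, for $s<t<u$ in $I$,
$$E(X_t|\mathcal F_{s,u})=\tilde\Delta_{s,u}+t\Delta_{s,u},\qquad \operatorname{Var}(X_t|\mathcal F_{s,u})=\frac{(u-t)(t-s)}{D_{s,u}}K(\tilde\Delta_{s,u},\Delta_{s,u}),\tag{1}$$
$$E(X_t|\mathcal F_{\le s})=X_s,\qquad \operatorname{Var}(X_t|\mathcal F_{\le s})=\frac{t-s}{1+\sigma s}K(X_s,0),\tag{2}$$
$$E(X_s|\mathcal F_{\ge t})=\frac stX_t,\qquad \operatorname{Var}(X_s|\mathcal F_{\ge t})=\frac{s(t-s)}{t+\tau}K(0,X_t/t).\tag{3}$$
On $(0,\infty)$, conditions (2) and (3) follow from (1). The Markov property is not assumed. Examples include the Lévy–Meixner processes and the Askey–Wilson processes [4], which describe the stationary measure of the open exclusion process [9].

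### Previous results

The structure theory of [3] assumes that all moments are finite. When $r>0$, little was known about this assumption.

* Bryc, Matysiak and Wesołowski [3, Theorem 2.5] proved $E|X_t|^p<\infty$ when $\sigma\tau\le2^{-4p-10}$.
* The best known bound, $p\le1/(240r)$, is due to Bryc [2]. He noted that the moment of order $2+1/r$ is infinite in an example of Jamiołkowska, and asked for the optimal constant.
* Bryc [2, Conjecture 3.1] conjectured (i) finiteness for $p<2+1/r$ when $0<r<1$ and $|1-\gamma|\le2r$, and (ii) finiteness of all moments when $r$ is small and $-1\le\gamma\le1-2r$. In the arXiv text (i) is printed with $\sigma\tau$ in place of $r$, which the example just mentioned rules out.
* Wesołowski conjectured (see [2]) that $X_t$ is bounded when $r$ is small and $-1\le\gamma<1-2r$. A proof for $\gamma=-1$ and $\sigma\tau<1/921600$ is sketched in [2]. Szabłowski [7] has boundedness results that presuppose all moments.
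* Quadratic harnesses have been constructed for $\gamma<1-2r$ [4], $\gamma=1-2r$ [5] and $\gamma=1+2r$ [6]. I know of no earlier example in the window $|1-\gamma|<2r$. Existence in this range is raised in [7, §3, Problem 2].

### New results

**Theorem 1.** *Let $0<r<1$ and $\sqrt{\tau/\sigma}\in I$, for instance $I=(0,\infty)$. Then $E|X_t|^p<\infty$ for $0<p<2+1/r$.*

This is optimal. As in [2], the proof needs only (2) and (3), with "$\le$" in the variances and with conditioning on a single variable.

**Theorem 2.** *Let $r<1$ and $-1\le\gamma\le1-2r$. A quadratic harness on any interval has finite moments of all orders. If $\gamma<1-2r$, then each $X_t$ is bounded, the process is Markov, and its law is determined by its parameters.*

The last assertion also proves the uniqueness conjecture of [1] in this range.

In the window $|1-\gamma|<2r$, define $\phi\in(0,\pi)$, $\alpha\in(0,\pi-\phi)$ and $p_*>2$ by
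$$1-\gamma=2r\cos\phi,\qquad \alpha=\arg(1-re^{-i\phi}),\qquad p_*=1+\frac{\pi-\phi}{\alpha}.$$
For example, $\gamma=1$ gives $p_*=1+\pi/(2\arctan r)$.

**Theorem 3.** *Let $\sigma,\tau>0$ and $|1-\gamma|<2r$. There is a Markov quadratic harness on $(0,\infty)$ with these parameters and with $\eta=2\sqrt\sigma$, $\theta=(\gamma-1)/\sqrt\sigma$. For $p>0$, it satisfies $E|X_t|^p<\infty$ if and only if $p<p_*$.*

**Theorem 4.** *Let $|1-\gamma|<2r$. Assume that $r\le1/3$, or that $r\le1/2$ and $I=(0,\infty)$. For every quadratic harness, with any $\eta,\theta$, either each $X_t$ is bounded, or for $p>0$*
$$E|X_t|^p<\infty\iff p<p_*.$$

**Scope.** I do not prove Theorem 4 for $1/2<r<1$. The conjecture in [2] is stated on small intervals around $1$. Theorem 1 covers part (i) there under the normalization $\sigma=\tau$. On intervals that miss $\sqrt{\tau/\sigma}$, I obtain (i) only in the ranges of Theorems 2 and 4. Also, [2] writes (1) with conditioning on $(X_s,X_u)$, whereas I use the standard definition of [1, 3].

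**Method.** The starting point is the idea of Bryc and Wesołowski [1] that Möbius changes of time, their $f$-transformations, act on quadratic harnesses and identify them with bridges. These transformations supply the forward–backward symmetry behind Theorems 1 and 2. In the window they turn every harness into a bridge for a rotation-invariant family of conditional moments. Theorem 4 then follows by showing that no bridge can end at a certain complex point.

The commutation relation (4) was found in [3] under the assumption that all moments exist. The map $H$ below appears in [8], and the sequence $\lambda_j$ in [7].

## 2. Operators on martingales

We use three $f$-transformations:

* $c^{-1/2}X_{ct}$ has parameters $(\eta\sqrt c,\theta/\sqrt c,\sigma c,\tau/c,\gamma)$;
* $tX_{1/t}$ has parameters $(\theta,\eta,\tau,\sigma,\gamma)$;
* $-X_t$ has parameters $(-\eta,-\theta,\sigma,\tau,\gamma)$.

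By (2) and (3), $\|X_s\|_p\le\|X_t\|_p\le(t/s)\|X_s\|_p$ for $s<t$ and $1\le p\le\infty$. So integrability and boundedness can be checked at one time.

Suppose that moments of an integer order $n\ge2$ are finite, and fix $t\in I$. For $0\le j\le n$, let $\mathcal M_j$ be the space of complex martingales $M=(M_s)_{s<t}$ with the following property. For each $u<t$ there is $F_u\in L^{n/j}(\mathcal F_{\ge u})$ such that $M_s=E(F_u|\mathcal F_{\le s})$ for $s\le u$. Here $n/0=\infty$.

Write $EM$ for the mean of $M$. For $\mathcal F_{\ge t}$-measurable $F$, put $\langle F\rangle_s=E(F|\mathcal F_{\le s})$, and let $\mathbf 1=\langle1\rangle$. Define
$$(\mathsf xM)_s=E(\tilde\Delta_{s,u}M_u|\mathcal F_{\le s}),\qquad(\mathsf yM)_s=E(\Delta_{s,u}M_u|\mathcal F_{\le s}),\qquad s<u<t.$$

**Lemma 1.** *These definitions do not depend on $u$, and $\mathsf x,\mathsf y$ map $\mathcal M_j$ into $\mathcal M_{j+1}$ for $j<n$. Moreover:*

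(a) *$((\mathsf x+v\mathsf y)M)_s=E(X_vM_v|\mathcal F_{\le s})$ for $s\le v<t$.*

(b) *$(\mathsf y\langle F\rangle)_s=E(\Delta_{s,t}F|\mathcal F_{\le s})$ and $(\mathsf x+t\mathsf y)\langle F\rangle=\langle X_tF\rangle$.*

(c) *$\mathsf y\mathbf 1=0$ and $E(\mathsf xM)=0$.*

(d) *On $\mathcal M_{n-2}$, with the mixed term of $K$ ordered as $\mathsf{xy}$,*
$$\mathsf{yx}-\mathsf{xy}=K(\mathsf x,\mathsf y).\tag{4}$$

*Proof.* For $s\le s'<u'\le u$, (1) gives $E(\Delta_{s',u'}|\mathcal F_{s,u})=\Delta_{s,u}$. Hence
$$E(\Delta_{s',u'}M_{u'}|\mathcal F_{\le s})=E(\Delta_{s',u'}F_u|\mathcal F_{\le s})=E(\Delta_{s,u}F_u|\mathcal F_{\le s}).$$
So $\mathsf yM$ is well defined. It is represented at time $s'$ by $\Delta_{s',u}F_u\in L^{n/(j+1)}(\mathcal F_{\ge s'})$. The same argument applies to $\mathsf x$, and it allows $u=t$ when $M=\langle F\rangle$. This gives (b), and (a) for $v=s$. The martingale property gives (a) in general. Part (c) follows from (2) and (3).

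For (d), let $s<v<u<t$. Then $(\mathsf{yx}M)_s=E(\Delta_{s,v}\tilde\Delta_{v,u}F_u|\mathcal F_{\le s})$, and similarly for the other products. With $Z=X_v-E(X_v|\mathcal F_{s,u})$,
$$(\Delta_{s,v},\tilde\Delta_{s,v})=(\Delta_{s,u},\tilde\Delta_{s,u})+\frac{(1,-s)Z}{v-s},\qquad(\Delta_{v,u},\tilde\Delta_{v,u})=(\Delta_{s,u},\tilde\Delta_{s,u})+\frac{(-1,u)Z}{u-v}.$$
Therefore (1) yields
$$E\big(\Delta_{s,v}\tilde\Delta_{v,u}-\gamma\tilde\Delta_{s,v}\Delta_{v,u}-\sigma\tilde\Delta_{s,v}\tilde\Delta_{v,u}-\tau\Delta_{s,v}\Delta_{v,u}\,\big|\,\mathcal F_{s,u}\big)=1+\eta\tilde\Delta_{s,u}+\theta\Delta_{s,u}.$$
Multiply by $F_u$ and condition on $\mathcal F_{\le s}$. ∎

Until the end of Section 4, rescale so that $1\in I$, take the operators with $t=1$, and write $X=X_1$ and $D=D_{1,1}\ge0$. Let
$$\lambda_0=0,\qquad\lambda_{j+1}=\frac{1+\gamma\lambda_j}{1-r^2\lambda_j},\qquad h_j=\frac{\sigma\lambda_j}{1+\sigma\lambda_j}.$$
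Call $k$ *admissible* if $r^2\lambda_j<1$ for $j<k$ and $\lambda_j\ge0$ for $j\le k$. In that case, for $j<k$,
$$b_j:=1+\sigma-Dh_j=\frac{(1-r^2\lambda_j)(1+\sigma\lambda_{j+1})}{1+\sigma\lambda_j}>0,\qquad b_jh_{j+1}=(\gamma-\sigma)h_j+\sigma .$$
Define polynomials $P_j=h_jx^{j+1}+R_j$ with $\deg R_j\le j$, and a linear map $H$ with $Hx^j=P_j$, by $R_0=0$ and
$$b_jR_{j+1}=\big(DH+(\gamma-\sigma)x\big)R_j+(\theta-\eta)P_j+x^j+\eta x^{j+1}.\tag{5}$$
This is the case $f=x^j$ of the equation
$$(1+\sigma)H(xf)=DH^2f+\big((\gamma-\sigma)x+\theta-\eta\big)Hf+K(x,0)f.\tag{6}$$
In particular $P_1=K(x,0)/(1+\sigma)$. Let $\hat P_j$ and $\hat h_j$ denote the same objects for the parameters $(\theta,\eta,\tau,\sigma,\gamma)$. Then
$$h_j+\hat h_k<1\iff r^2\lambda_j\lambda_k<1.\tag{7}$$

**Lemma 2.** *If $k\le n-1$ is admissible, then $\mathsf y\langle X^k\rangle=\langle P_k(X)\rangle$ and $EX^{k+1}=EP_k(X)$.*

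*Proof.* With $\mathsf X=\mathsf x+\mathsf y$, relation (4) reads
$$(1+\sigma)\mathsf{yX}=D\mathsf y^2+\big((\gamma-\sigma)\mathsf X+\theta-\eta\big)\mathsf y+K(\mathsf X,0).$$
Apply it to $\langle X^j\rangle$. By induction and (5), $b_j\,\mathsf y\langle X^{j+1}\rangle=b_j\langle P_{j+1}(X)\rangle$. The second claim follows from Lemma 1(b),(c). ∎

## 3. Proof of Theorem 1

For $s<1$ define a probability measure on $\mathbb R^2$ by
$$\nu_s(dx,dy)=\frac{(y-x)^2}{1-s}\,P(X_s\in dx,\ X_1\in dy).$$
By (2) and (3), its marginals are at most $C(1+x^2)P(X_s\in dx)$ and $C(1+y^2)P(X\in dy)$.

If $E|X|^n<\infty$, then the variables $|X_s|^n$, $s<1$, are uniformly integrable, and $X_s\to X$ in $L^n$ as $s\uparrow1$. Taking $n=2$, we may fix a sequence $s_m\uparrow1$ along which $\nu_s$ converges weakly to some $\nu$. Whenever $E|X|^n<\infty$, the integrals of continuous functions of growth $O((1+|x|+|y|)^{n-2})$ converge as well.

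Write $f[x,y]=(f(y)-f(x))/(y-x)$, extended continuously to the diagonal, and let $e_k(x)=x^k$.

**Lemma 3.** *Let $E|X|^n<\infty$, and let $1\le k\le n-1$ be admissible. Let $f\in C^1$ with $f'=O(1+|x|^{n-2})$, and let $g=O(1+|x|^{n-1-k})$ be continuous. Then*
$$\int f[x,y]\,d\nu=E[Xf(X)],$$
$$\int g(x)e_k[x,y]\,d\nu=E(gP_k)(X),\qquad\int g(y)e_k[x,y]\,d\nu=E(g\hat P_k)(X).$$

*Proof.* Against $\nu_s$, the first integral is $E[\Delta_{s,1}(f(X)-f(X_s))]=E[Xf(X)]$. By Lemma 2, the second is
$$E[g(X_s)\Delta_{s,1}X^k]=E[g(X_s)P_k(X)],$$
which has the stated limit. Since $\Delta_{s,1}=X-\tilde\Delta_{s,1}$, the third is
$$E[g(X)X(X^k-X_s^k)]+E[g(X)\tilde\Delta_{s,1}X_s^k].$$
The first term tends to $0$. For the other, apply Lemma 2 to $X'_v=vs^{-1/2}X_{s/v}$, which interchanges the times $s$ and $1$. It gives $s^{(k+1)/2}E[g(X)P_k^{(s)}(X_s/\sqrt s)]$, where $P_k^{(s)}$ is built from the parameters of $X'$. Its coefficients tend to those of $\hat P_k$. ∎

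For $k=1$ and $g\ge0$, the last two formulas hold with "$\le$" under the weaker hypotheses stated after Theorem 1, directly from the variance bounds. This is all that the proof of Theorem 1 uses.

We repeatedly use the following **absorption argument**. Suppose that $\Phi_\varepsilon\ge0$, that $\Phi_\varepsilon(x)\to|x|^p$ as $\varepsilon\downarrow0$, and that
$$E\Phi_\varepsilon(X)\le E\Psi_\varepsilon(X)+C<\infty,\qquad\Psi_\varepsilon\le c\,\Phi_\varepsilon+C,$$
with $c<1$ and $C$ independent of $\varepsilon$. Then $E|X|^p<\infty$ by Fatou's lemma. In each application $\Psi_\varepsilon$ is locally bounded uniformly in $\varepsilon$, and $\Psi_\varepsilon/\Phi_\varepsilon$ is a fixed rational function with limit less than $1$ at infinity.

Let $w(x)=x/(1+\varepsilon|x|)$.

**Lemma 4.** *Let $k$ be odd and admissible, with $r\lambda_k<1$. If $E|X|^{k+1}<\infty$, then $E|X|^{2k+1}<\infty$.*

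*Proof.* Take $g=|w|^k$ and $f=x^kg$. Then
$$(g(x)+g(y))\,e_k[x,y]-f[x,y]=\frac{g(x)y^k-g(y)x^k}{y-x}\ge0,$$
because $x^k/g(x)=\operatorname{sgn}(x)(1+\varepsilon|x|)^k$ is increasing. Lemma 3 gives
$$E[X^{k+1}g(X)]\le E[g(X)(P_k+\hat P_k)(X)].$$
By (7), absorption applies. ∎

*Proof of Theorem 1.* Rescale so that $\sigma=\tau=r$. Then $1\in I$. Lemma 4 with $k=1$ gives $E|X|^3<\infty$.

Let $3<p<2+1/r$. Let $g(x)=|x|^{p-2}$ for $|x|\le1/\varepsilon$, continued by its tangent lines, and let $f(x)=\int_0^xg$. Since $g$ is convex, $f[x,y]\le(g(x)+g(y))/2$. Since $g(x)/|x|^{p-2}$ is nonincreasing in $|x|$, we have $xf(x)\ge x^2g(x)/(p-1)$. Lemma 3 with $n=3$ gives
$$E[X^2g(X)]\le\frac{p-1}2\,E[g(X)(P_1+\hat P_1)(X)].$$
The leading coefficient on the right is $(p-1)r/(1+r)<1$, so absorption applies. ∎

## 4. Proof of Theorem 2

Lemma 4 does not lead from the third moment to the fourth. For that step we must control changes of sign.

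**Lemma 5.** *If $r<1$ and $\gamma\ge-1$, then $\int_{xy<0}|xy|\,d\nu<\infty$.*

*Proof.* By Lemma 4, $E|X|^3<\infty$. Let $s<t<1$, $A=w(X_s^-)$ and $B=w(X_1^+)$. Constants $C$ below do not depend on $\varepsilon,s,t$. As in the proof of Lemma 1,
$$E(\Delta_{s,t}\Delta_{t,1}|\mathcal F_{s,1})=\Delta_{s,1}^2-K(\tilde\Delta_{s,1},\Delta_{s,1})/D_{s,1}.$$
Expanding $K$ gives
$$\begin{aligned}D_{s,1}E[AB\Delta_{s,t}\Delta_{t,1}]={}&E\big[AB\Delta_{s,1}\big((1+\sigma s)X_1+(\sigma-\gamma)X_s+\eta s-\theta\big)\big]\\&-E[AB(1+\eta X_s+\sigma X_sX_1)].\end{aligned}\tag{8}$$
Define bounded continuous functions, vanishing outside $\{x<0<y\}$, by
$$G_1=w(x^-)w(y^+)\frac{y}{y-x},\qquad G_2=w(x^-)w(y^+)\frac{-x}{y-x},$$
and put $J_k=\int G_k\,d\nu$.

*The right side of (8).* The last expectation tends to $0$ as $s\uparrow1$. Also $E[AB|\Delta_{s,1}|]\le\int|x|\,d\nu_s\le C$. So along $(s_m)$ the right side has lower limit at least $(1+\sigma)J_1+(\gamma-\sigma)J_2-C$.

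*The left side of (8).* For $x\ge0$ and all $y\ne x$,
$$0\le\frac{w(y^+)-w(x)}{y-x}\le\frac1{1+\varepsilon x}.$$
Combining this with (2) and (3) gives
$$E(B\Delta_{t,1}|\mathcal F_{\le t})\le\frac{\sigma}{1+\sigma t}X_tw(X_t)+C(1+|X_t|)\quad\text{on }\{X_t\ge0\},$$
$$E(A\Delta_{s,t}|\mathcal F_{\ge t})\le-\frac{s}{t(t+\tau)}X_tw(X_t)+C(1+|X_t|)\quad\text{on }\{X_t<0\}.$$
The second coefficient arises as $-\frac1t+\frac{s\tau}{t^2(t+\tau)}+\frac{t-s}{t^2}$.

On the first event, $0\le A\Delta_{s,t}\le(X_t-X_s)^2/(t-s)$. On the second, $0\le B\Delta_{t,1}\le(X_1-X_t)^2/(1-t)$. Multiply the two bounds by these nonnegative factors and take expectations. By (2), (3) and the third moment, the error terms contribute at most $C$. Thus
$$E[AB\Delta_{s,t}\Delta_{t,1}]\le\frac{\sigma}{1+\sigma t}E[A\Delta_{s,t}X_t^+w(X_t^+)]-\frac{s}{t(t+\tau)}\int G_2\,d\nu_t+C.$$

Let $t\uparrow1$ along $(s_m)$. The expectation on the right tends to $\int G_1\,d\nu_s$. Then let $s\uparrow1$ along $(s_m)$. From (8) we obtain
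$$(1+\sigma)J_1+(\gamma-\sigma)J_2\le D\Big(\frac{\sigma J_1}{1+\sigma}-\frac{J_2}{1+\tau}\Big)+C,$$
that is,
$$\frac{1-r^2+\sigma(1+\gamma)}{1+\sigma}J_1+\frac{1-r^2+\tau(1+\gamma)}{1+\tau}J_2\le C.$$
Both coefficients are positive. Letting $\varepsilon\downarrow0$ gives $\int x^-y^+d\nu<\infty$. Apply this to $(-X_t)$ for the other quadrant. ∎

**Lemma 6.** *If $r<1$, $\gamma\ge-1$ and $r^2\lambda_2<1$, then $EX^4<\infty$.*

*Proof.* For $f=x^2w$,
$$xw(x)+w(y)(x+y)-f[x,y]=\frac{x^2y}{y-x}\Big(\frac1{1+\varepsilon|x|}-\frac1{1+\varepsilon|y|}\Big).$$
This is nonnegative if $xy\ge0$, and at least $-|xy|$ otherwise. Lemma 3 with $n=3$ and Lemma 5 give
$$E[X^3w(X)]\le E\big[w(X)\big(XP_1(X)+\hat P_2(X)\big)\big]+C.$$
By (7), $h_1+\hat h_2<1$, so absorption applies. ∎

We now assume the hypotheses of Theorem 2.

**All moments.** We claim that $\lambda_j\ge0$ and $r\lambda_j<1$ for all $j$. Inductively, $r\lambda_{j+1}<1$ is equivalent to $r+r\lambda_j(\gamma+r)<1$, which holds because $\gamma+r\le1-r$. If $\gamma\ge-r$, then $1+\gamma\lambda_j>0$. If $-1\le\gamma<-r$, the recursion preserves $[0,1]$. This proves the claim.

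Lemma 6 now gives the fourth moment, and Lemma 4 with $k=3,5,7,\dots$ gives all moments.

**Boundedness for $-1<\gamma<1-2r$.** Let $\delta=\sqrt{(1-\gamma)^2-4r^2}$ and $\lambda_\infty=2/(1-\gamma+\delta)$. Put $a_\infty=\gamma+r^2\lambda_\infty$ and $b_\infty=1-r^2\lambda_\infty$. Then $b_\infty-a_\infty=\delta>0$ and $b_\infty+a_\infty=1+\gamma>0$.

The fractional linear map defining $(\lambda_j)$ fixes $\lambda_\infty$ with multiplier $a_\infty/b_\infty\in(-1,1)$, and it does not fix $0$. Hence $\lambda_j\to\lambda_\infty$. It follows that $\sup h_j<1$, that $b_j\to b_\infty$, and that $a_j:=Dh_j+\gamma-\sigma\to a_\infty$.

Choose $|a_\infty|<\rho<\rho'<b_\infty$ and set $\omega_j=\prod_{k\ge j}\max(1,|a_k|/\rho)$. Then $1\le\omega_j\le\omega_0<\infty$ and $|a_j|\omega_{j+1}\le\rho\,\omega_j$. Define $\beta_0=0$ and
$$b_j\beta_{j+1}=\rho'\beta_j+C_0,\qquad C_0=\omega_0(2|\theta-\eta|+1+|\eta|).$$
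Then $\beta=\sup\beta_j<\infty$. Take
$$L\ge\max\Big(1,\ \frac{D\beta}{\rho'-\rho},\ \frac{\beta}{1-\sup h_j}\Big),\qquad\Big\|\sum c_jx^j\Big\|=\sum|c_j|\omega_jL^j.$$
We claim that $\|R_j\|\le\beta_jL^j$. If this holds up to $j$, then for $k\le j$,
$$\|(DH+(\gamma-\sigma)x)x^k\|=\|a_kx^{k+1}+DR_k\|\le\rho'L\|x^k\|.$$
Also $\|P_j\|\le2\omega_0L^{j+1}$. So (5) gives $b_j\|R_{j+1}\|\le(\rho'\beta_j+C_0)L^{j+1}$, which proves the claim.

By Lemma 2, $(1-h_j)EX^{j+1}=ER_j(X)$. Induction gives $|EX^j|\le L^j$ for all $j$. Hence $|X|\le L$ almost surely.

**Boundedness for $\gamma=-1$.** Equation (6) with $f=x$ shows that $b_1P_2=((1+\gamma)x+\text{const})P_1$. So here $P_2=cP_1$ for a constant $c$.

The polynomial $f=x^2-cx-1$ satisfies $Ef(X)=0$ and $Hf=0$. Lemma 2 gives $E[Xf(X)]=0$. Then (6) and Lemma 2 give $(1+\sigma)E[X^2f(X)]=\sigma E[X^2f(X)]$. Hence $Ef(X)^2=0$, and $X$ takes at most two values.

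**Markov property and uniqueness.** Lemma 2 determines the moments of $X$. It also says that
$$E\big(X^{j+1}-(1-s)P_j(X)\,\big|\,\mathcal F_{\le s}\big)=X_s\,E(X^j|\mathcal F_{\le s}).$$
Since $(1-s)h_j<1$, every conditional moment is a polynomial in $X_s$ determined by the parameters. When $X$ is bounded, these moments determine its law and its conditional law given $\mathcal F_{\le s}$. Rescaling covers every time. ∎

## 5. The window: normal form and existence

Let $|1-\gamma|<2r$, and rescale so that $\sigma=\tau=r$. The sine rule gives $\sin\alpha=r\sin(\phi+\alpha)$. If $r<1$, then $\alpha<\pi/2$ and $\pi-\phi-\alpha>\alpha$. Since $\sin x/x$ decreases on $(0,\pi)$,
$$p_*=2+\frac{\pi-\phi-\alpha}{\alpha}>2+\frac1r\qquad(r<1).\tag{9}$$

Completing the square, write
$$K(x,y)=r\big[(x+m_0)^2-2\cos\phi\,(x+m_0)(y+m_1)+(y+m_1)^2-\kappa\big]$$
with real $m_0,m_1,\kappa$. From now on $s,t,u,v$ denote angles. Apply the $f$-transformation
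$$Y_t=\sin(\phi-t)\,(X_{T(t)}+m_0)+m_1\sin t,\qquad T(t)=\frac{\sin t}{\sin(\phi-t)},$$
for $t\in T^{-1}(I)\subset(0,\phi)$, and index the $\sigma$-fields by angles. Put
$$Q_m(x,z)=x^2-2\cos m\;xz+z^2-\kappa\sin^2m,\qquad c(m)=\sin m\,\sin(m+\alpha).$$
The identity $\sin(\phi-v)+e^{i\phi}\sin v=e^{iv}\sin\phi$ gives
$$T(u)-T(s)=\frac{\sin\phi\,\sin(u-s)}{\sin(\phi-s)\sin(\phi-u)},\qquad D_{T(s),T(u)}=\frac{r\sin^2\phi\,\sin(u-s+\alpha)}{\sin\alpha\,\sin(\phi-s)\sin(\phi-u)}.$$
Computing in two ways the squared amplitude of the sinusoid through $(s,Y_s)$ and $(u,Y_u)$ gives
$$K(\tilde\Delta_{T(s),T(u)},\Delta_{T(s),T(u)})=r\,Q_{u-s}(Y_s,Y_u)/\sin^2(u-s).$$
Let $A=\sin(u-t)/\sin(u-s)$ and $B=\sin(t-s)/\sin(u-s)$. Then (1) is equivalent to
$$E(Y_t|\mathcal F_{s,u})=AY_s+BY_u,\qquad\operatorname{Var}(Y_t|\mathcal F_{s,u})=\frac{AB\sin\alpha}{\sin(u-s+\alpha)}\,Q_{u-s}(Y_s,Y_u).\tag{10}$$
In particular $Q_{u-s}(Y_s,Y_u)\ge0$ almost surely.

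The formulas (10) are invariant under rotation of time. The process $Y$ plays the role of a bridge from $(0,y_0)$ to $(\phi,y_1)$, where $y_0=m_0\sin\phi$ and $y_1=m_1\sin\phi$. The bridge invariant $((1-\gamma)^2-4\sigma\tau)/(1+\gamma)^2$ of [1] equals $-\tan^2\alpha$.

*Proof of Theorem 3.* Take $m_0=r^{-1/2}$ and $m_1=\kappa=0$. After rescaling, this gives the stated $\eta$ and $\theta$. For $0<\ell\le\phi$ let
$$n_\ell(z)=\frac{e^{\ell z/\alpha}}{\alpha(e^z-1)(e^{\pi z/\alpha}-1)},\qquad\psi_\ell(\lambda)=-\lambda\cot\ell+\int_{\mathbb R}\big(e^{\lambda z}-1-\lambda(e^z-1)\big)n_\ell(z)\,dz.$$
Each $n_\ell$ is a Lévy density. Let $(Z_t)_{0\le t<\phi}$ have independent increments, with $Z_0=0$ and
$$Ee^{\lambda(Z_u-Z_s)}=\mu_{s,u}(\lambda):=\exp\int_s^u\psi_{\phi-v}(\lambda)\,dv,\qquad\lambda\in i\mathbb R.$$
Put $Y_t=y_0e^{Z_t}$. For $z\ge1$ we have $n_{\phi-v}(z)\asymp e^{-(p_*+v/\alpha)z}$.

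For $p>0$, an infinitely divisible law integrates $e^{pz}$ if and only if its Lévy measure does so on $[1,\infty)$, and the Lévy–Khintchine formula then extends to $0\le\Re\lambda\le p$ [11, §25]. So for $t>0$, $EY_t^p<\infty$ exactly when $p<p_*$. At $p=p_*$ the integral diverges like $\int_0^tdv/v$.

For $0<\Re a,\Re b<1$ we have the classical formula
$$\pi\cot\pi a-\pi\cot\pi b=\int_{\mathbb R}\frac{e^{bx}-e^{ax}}{e^x-1}\,dx.$$
It gives $\psi_\ell(\lambda+1)-\psi_\ell(\lambda)=-\cot(\ell+\alpha\lambda)$. Hence
$$\frac{\mu_{s,u}(\lambda+1)}{\mu_{s,u}(\lambda)}=\frac{\sin(\phi+\alpha\lambda-u)}{\sin(\phi+\alpha\lambda-s)},\qquad0\le\Re\lambda\le1.\tag{11}$$
Taking $\lambda=0$ and $\lambda=1$ shows that $X_{T(t)}=Y_t/\sin(\phi-t)-m_0$ is a centred martingale with variance $T(t)$.

It remains to prove (10). Fix $s<t<u$ and $\lambda\in i\mathbb R$. Put $m=u-s$, $b=\phi+\alpha\lambda-s$ and $\bar Y_v=Y_v/Y_s$, and let $E_\lambda[\,\cdot\,]=E[\,\cdot\,\bar Y_u^\lambda]/\mu_{s,u}(\lambda)$. By (11), for $s\le v\le u$,
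$$E_\lambda\bar Y_v=f_0(v),\qquad E_\lambda\bar Y_v^2=f_0(v)f_1(v),\qquad f_j(v)=\cos(v-s)-\sin(v-s)\cot(b+j\alpha).$$
Since $f_j(t)=A+Bf_j(u)$, we get
$$E_\lambda[\bar Y_t-A-B\bar Y_u]=0,$$
$$E_\lambda[\bar Y_t^2-(A+B\bar Y_u)^2]=AB\,(f_1(u)-f_0(u))=\frac{AB\sin m\sin\alpha}{c(b)},$$
$$E_\lambda Q_m(1,\bar Y_u)=1-2f_0(u)\cos m+f_0(u)f_1(u)=\frac{c(m)}{c(b)}.$$
Uniqueness of Fourier transforms gives the formulas (10) for $\bar Y$, with conditioning on $\bar Y_u$. Finally, $\mathcal F_{s,u}$ is generated by $\bar Y_u$ and by increments of $Z$ that are independent of $(\bar Y_t,\bar Y_u)$. This proves (10). ∎

## 6. Proof of Theorem 4

Since $r\le1/2$, we have $r^2\lambda_2<2r^2/(1-r)\le1$. By Lemma 6, fourth moments are finite.

Choose $t\in T^{-1}(I)$ so that $\ell=\phi-t$ satisfies
$$\ell+4\alpha<\pi,\qquad\ell+k\alpha\notin\pi\mathbb Z\quad(k=0,1,\dots).$$
If $r\le1/3$, this is possible because (9) gives $\phi+4\alpha<\pi$. If $I=(0,\infty)$, it is possible because $\alpha\le\pi/6$ and $\ell$ can be small.

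### Step 1. The operators in angular time

Use Lemma 1 at time $T(t)$, with $n=4$. For all real $v$ define
$$\mathsf Y_v=\sin(\phi-v)(\mathsf x+m_0)+\sin v\,(\mathsf y+m_1)=:\tfrac12\big(e^{-i(v-t)}U+e^{i(v-t)}V\big).$$
By Lemma 1, $(\mathsf Y_vM)_s=E(Y_vM_v|\mathcal F_{\le s})$ for $s\le v<t$, and
$$\mathsf Y_t\langle F\rangle=\langle Y_tF\rangle,\qquad\mathsf Y_\phi\mathbf 1=y_1\mathbf 1,\qquad E(\mathsf Y_0M)=y_0EM.\tag{12}$$
For $m=v-s$, expansion gives
$$Q_m(\mathsf Y_s,\mathsf Y_v)=\frac{\sin m}{2i}\big(e^{im}(UV-\kappa)-e^{-im}(VU-\kappa)\big),\qquad[\mathsf Y_v,\mathsf Y_s]=\frac{\sin m}{2i}[U,V].$$
Relation (4) says that $[\mathsf Y_\phi,\mathsf Y_0]=rQ_\phi(\mathsf Y_0,\mathsf Y_\phi)$. Equivalently,
$$e^{-i\alpha}(UV-\kappa)=e^{i\alpha}(VU-\kappa)=:N.\tag{13}$$
Consequently, for all real $s,v$,
$$Q_{v-s}(\mathsf Y_s,\mathsf Y_v)=c(v-s)N,\qquad N\mathsf Y_v=\mathsf Y_{v+2\alpha}N,\tag{14}$$
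on $\mathcal M_{n-2}$ and $\mathcal M_{n-3}$ respectively. The first identity has two consequences.

First, $N$ is given by a nonnegative kernel. For $s<v<t$ we have $c(v-s)>0$ and
$$c(v-s)(NM)_s=E\big(Q_{v-s}(Y_s,Y_v)M_v\,\big|\,\mathcal F_{\le s}\big).\tag{15}$$

Second, if $\mathsf Y_vM=zM$ for some $v\in\mathbb R$ and $z\in\mathbb C$, then
$$c(v-s)(NM)_s=Q_{v-s}(Y_s,z)M_s.\tag{16}$$
Such an $M$ plays the role of the density of a bridge ending at $(v,z)$.

### Step 2. There is no bridge to a distant imaginary point

**Lemma 7.** *For all sufficiently large $\zeta>0$ the following holds. If $M\in\mathcal M_2$, $\mathsf Y_{t+\alpha}M=i\zeta M$, and $|M_s|\le C(1+Y_s^2)$ for all $s<t$, then $EM=0$.*

*Proof.* Let $W=\mathbf 1+N\mathbf 1$. By (12), (15) and (16),
$$(N\mathbf 1)_s=Q_{\phi-s}(Y_s,y_1)/c(\phi-s)\ge0.$$
Hence $1+Y_s^2\le CW_s$. By (14), $\mathsf Y_{\phi+2\alpha}N\mathbf 1=y_1N\mathbf 1$. So (16) gives
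$$(NW)_s=\Big(1+\frac{Q_{\phi+2\alpha-s}(Y_s,y_1)}{c(\phi+2\alpha-s)}\Big)(N\mathbf 1)_s$$
for $s$ near $t$. Our choice of $t$ ensures that $\alpha<\pi/4$ and
$$c(\ell+2\alpha)-c(\alpha)=\sin(\ell+\alpha)\sin(\ell+4\alpha)>0.$$
Put $m=t+\alpha-s$. There are therefore $s_0<t$ and $\rho<1$ such that, for $s_0\le s<t$, we have $m\le\pi/4$ and
$$c(m)(NW)_s\le(\rho Y_s^2+C_1)W_s,$$
with $C_1$ independent of $\zeta$ and $M$. On the other hand,
$$|x^2-2ix\zeta\cos m-\zeta^2|^2=x^4+2x^2\zeta^2\cos2m+\zeta^4,$$
so $|Q_m(x,i\zeta)|\ge\max(x^2,\zeta^2)-|\kappa|$. Fix $\rho'\in(\rho,1)$. For large $\zeta$ it follows that
$$c(m)(NW)_s\le\rho'\,|Q_m(Y_s,i\zeta)|\,W_s .$$

Let $S=\sup_{s_0\le s<t}\|M_s/W_s\|_\infty$, which is finite. By (16) and (15),
$$|Q_m(Y_s,i\zeta)|\,|M_s|=c(m)|(NM)_s|\le S\,c(m)(NW)_s\le\rho'S\,|Q_m(Y_s,i\zeta)|\,W_s.$$
Thus $S\le\rho'S$, so $S=0$. ∎

### Step 3. A difference equation for the Stieltjes transform

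Let
$$J(\xi)=\tfrac12(e^\xi+\kappa e^{-\xi}),\qquad g(\xi)=\big\langle(Y_t-J(\xi))^{-1}\big\rangle,\qquad\Gamma(\xi)=Eg(\xi).$$
For large $\xi_0$, the function $\Gamma$ is holomorphic on $\{\Re\xi>\xi_0,\ 0<\Im\xi<\pi\}$. Put $\delta=\ell-\alpha$ and
$$B_\pm(\xi)=\big(y_0-J(\xi\pm i(t-\alpha))\big)\big(y_1-J(\xi\pm i\delta)\big).$$
We claim that, for $\Re\xi>\xi_0$ and $\alpha<\Im\xi<\pi-\alpha$,
$$B_+(\xi)\Gamma(\xi-i\alpha)-B_-(\xi)\Gamma(\xi+i\alpha)=-2i\sin(\phi-\alpha)J'(\xi).\tag{17}$$
Equations of this type are known for Askey–Wilson weights [10]. Here it is derived from the harness conditions and four moments.

By analyticity we may assume that $\Im\xi=\pi/2$ and $\Re\xi$ is large. Then $J(\xi)=i\zeta$ with $\zeta$ large. With $q=e^{2i\alpha}$, relation (13) gives, for every $\beta\ne0$,
$$(U-q\beta)(U+V-\beta-\kappa/\beta)=(U+qV-q\beta-\kappa/\beta)(U-\beta).$$
The same holds with $U,V$ interchanged and $q$ replaced by $1/q$. Set
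$$\mathsf L=\mathsf Y_{t+\alpha}-J(\xi),\qquad A_-=(U-e^{\xi-i\alpha})g(\xi-i\alpha),\qquad A_+=(V-e^{\xi+i\alpha})g(\xi+i\alpha).$$
Taking $\beta=e^{\xi\mp i\alpha}$ in the two identities yields
$$\mathsf LA_-=(e^{-i\alpha}U-e^\xi)\mathbf 1,\qquad\mathsf LA_+=(e^{i\alpha}V-e^\xi)\mathbf 1.$$
Define
$$M=\big(y_1-J(\xi+i\delta)\big)A_-+\big(y_1-J(\xi-i\delta)\big)A_++2(e^\xi\cos\delta-y_1)\mathbf 1.$$
Collecting the coefficients of $U\mathbf 1$, $V\mathbf 1$ and $\mathbf 1$ gives
$$\mathsf LM=J'(\xi)\big(e^{-i\ell}U+e^{i\ell}V-2y_1\big)\mathbf 1=2J'(\xi)(\mathsf Y_\phi-y_1)\mathbf 1=0.$$

To check the growth of $M$, let $f(x)=1/(x-z)$ with $z\notin\mathbb R$. Both $\langle f(Y_t)\rangle$ and $\mathsf Y_t\langle f(Y_t)\rangle$ are bounded. Since $f$ is Lipschitz, Lemma 1(b) and (2) give $|(\mathsf y\langle f(Y_t)\rangle)_s|\le C(1+Y_s^2)$. The operators $U,V$ are linear combinations of $1,\mathsf Y_t,\mathsf y$. So Lemma 7 applies, and $EM=0$.

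Finally, $i\sin t\,U=\mathsf Y_0-e^{-it}\mathsf Y_t$ and $-i\sin t\,V=\mathsf Y_0-e^{it}\mathsf Y_t$. By (12),
$$\pm i\sin t\;EA_\mp=\big(y_0-J(\xi\pm i(t-\alpha))\big)\Gamma(\xi\mp i\alpha)-e^{\mp it}.$$
Substituting into $EM=0$ gives (17).

### Step 4. The possible critical exponents

Increase $\xi_0$ so that $B_\pm$ and $J'$ have no zeros on $\Re\xi\ge\xi_0$. Since $2\alpha<\pi$, equation (17) continues $\Gamma$ holomorphically to $\Re\xi>\xi_0$. For $|\Im\xi-\pi/2|\le\alpha$ we have $|\Gamma(\xi)|\le1/\Im J(\xi)=O(e^{-\Re\xi})$. By (17), the same decay holds in every horizontal strip.

The function $\overline{\Gamma(\bar\xi)}$ also solves (17). Hence
$$\varrho(\xi)=\frac{\Gamma(\xi)-\overline{\Gamma(\bar\xi)}}{2\pi i}$$
solves the homogeneous equation. As $\xi\to+\infty$ this gives
$$\varrho(\xi+2i\alpha)=\big(e^{2i(\phi-2\alpha)}+O(e^{-\xi})\big)\varrho(\xi).\tag{18}$$
By Stieltjes inversion, for large real $\xi$ the number $\varrho(\xi)\ge0$ is the density of $Y_t$ at $J(\xi)$.

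Fix a large $\xi_1$, and let
$$\Lambda(\lambda)=\int_{\xi_1}^\infty e^{(\lambda+1)\xi}\varrho(\xi)\,d\xi.$$
Its abscissa of convergence is $p_+=\sup\{p:E(Y_t^+)^p<\infty\}\ge4$. Suppose that $p_+<\infty$.

For $\Re\lambda<0$, move the contour up by $2i\alpha$ and use (18). This gives
$$\big(1-e^{2i(\phi+(\lambda-1)\alpha)}\big)\Lambda(\lambda)=\text{(an entire function)}+e^{2i\alpha(\lambda+1)}\int_{\xi_1}^\infty e^{(\lambda+1)\xi}\,O(e^{-\xi})\,\varrho(\xi)\,d\xi.$$
The right side is holomorphic for $\Re\lambda<p_++1$.

By Landau's theorem, the Laplace transform of a nonnegative function is singular at its abscissa of convergence [12, Ch. II, §5]. So $p_+$ is a pole of $\Lambda$, and $\phi+(p_+-1)\alpha\in\pi\mathbb Z$. Therefore
$$p_+\in\{p_*,\ p_*+\pi/\alpha,\ p_*+2\pi/\alpha,\dots\}\qquad\text{and}\qquad E(Y_t^+)^{p_+}=\infty.$$
The same applies to $-Y_t$. So all moments of order below $p_*$ are finite. Moreover, either $E|Y_t|^{p_*}=\infty$, or all moments of order below $p_*+\pi/\alpha$ are finite.

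### Step 5. In the second case $Y_t$ is bounded

Let $j\ge0$ be the integer with $\ell+j\alpha<\pi<\ell+(j+1)\alpha$. Then $j+3<p_*+\pi/\alpha$, so we may use Lemma 1 with $n=j+3$. Let $\mathcal P_k=\{\langle f(Y_t)\rangle:\deg f\le k\}$.

By (13), $\mathsf Y_{v+\alpha}\mathsf Y_t-\mathsf Y_{t+\alpha}\mathsf Y_v$ is a scalar for every $v$. Starting from $\mathsf Y_\phi\mathbf 1=y_1\mathbf 1$, induction gives, for $k\le n-1$,
$$\mathsf Y_{\phi+k\alpha}\langle Y_t^k\rangle\in\mathcal P_k,\qquad\mathsf Y_v\mathcal P_k\subset\mathcal P_{k+1}\quad\text{for all }v.$$
The second statement follows from the first because $\sin(\ell+k\alpha)\ne0$, so every $\mathsf Y_v$ is a combination of $\mathsf Y_t$ and $\mathsf Y_{\phi+k\alpha}$.

Now apply (14) to the pair $(t,\phi+k\alpha)$. For $k\le j+1$ it shows that $N\langle Y_t^k\rangle=\langle S_k(Y_t)\rangle$, where $S_k$ is a real polynomial of degree $k+2$ with leading coefficient $1/c(\ell+k\alpha)$.

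If $\sum_{k\le j+1}f_kx^k\ge0$ on $\mathbb R$, then $\langle\sum f_kS_k(Y_t)\rangle\ge0$ by (15). Test this against nonnegative bounded continuous functions of $Y_s$ and let $s\uparrow t$. We conclude that $\sum f_kS_k\ge0$ on the support of $Y_t$.

Put $m=\ell+j\alpha$, so that $c(m)<0$.

* If $j$ is even, then $S_j\ge0$ on the support. This polynomial has even degree and negative leading coefficient.
* If $j$ is odd, the nonnegative polynomials $x^{j-1}(x-a)^2$, $a\in\mathbb R$, show that $S_{j-1}S_{j+1}-S_j^2\ge0$ on the support. This polynomial also has even degree and negative leading coefficient, because
$$c(m-\alpha)c(m+\alpha)=c(m)\big(c(m)-c(\alpha)\big)>c(m)^2.$$

In both cases the support of $Y_t$ is bounded. This proves Theorem 4. ∎
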